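\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\div}{\mathop{\rm div}}
\newcommand{\curl}{\mathop{\rm curl}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Stationary Discretely Self-Similar Solutions\\ of the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. We construct stationary Navier-Stokes flows in $\R^3\setminus\{0\}$ which are discretely self-similar but not self-similar, driven by a self-similar force supported in an arbitrarily thin cone. For zero force the existence problem remains open. In that case we show that the head pressure and the vorticity of a nonzero axisymmetric solution, of any size, have no common zero.

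\section{Introduction}

Consider the stationary Navier-Stokes equations
\begin{equation}\label{SNS}
-\De u+(u\cdot\nb)u+\nb p=f,\quad \div u=0\qquad\text{in }\R^3\setminus\{0\}.
\end{equation}
Solutions are understood to be smooth away from the origin. If $f$ is homogeneous of degree $-3$, then $u^{(\la)}(x)=\la u(\la x)$ solves \eqref{SNS} with the same force for every $\la>0$. We call $u$ {\bf self-similar} (SS) if $u^{(\la)}=u$ for all $\la$. We call it {\bf $\la$-DSS} if this holds for a given $\la>1$, and {\bf strictly DSS} if in addition it is not SS. Every DSS solution satisfies $|u(x)|\le C/|x|$.

For $f=0$, \v Sver\'ak \cite{Sve} proved that the nonzero SS solutions are the Landau solutions, and conjectured that the bound $|u|\le C/|x|$ already forces self-similarity. The basic test is whether strictly DSS solutions exist. This is one of the open problems in Tsai's paper \cite{Tsai} on the forward problem.

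The known results in dimension three point to rigidity. Small solutions are SS \cite{KS,MT}. Kwon and Tsai \cite{KT} found analytical and numerical evidence against axisymmetric DSS bifurcation from the Landau solutions. Shi and Zhang \cite{SZ} proved rigidity among rotated self-similar solutions for small or large rotation parameter. In the plane, by contrast, there are the spiral solutions of Guillod and Wittwer \cite{GW}. For a homogeneous force, the existence theory concerns SS solutions; see \cite{Ma} and its references.

Our main theorem shows that, for a homogeneous force, scale invariance can break spontaneously. We use cylindrical coordinates $(r,\theta,z)$, and write $R=|x|$ and $\ph\in[0,\pi]$ for the polar angle. For an open interval $I\subset(0,\pi)$ let $K_I=\{x\ne0:\ph\in I\}$.

\begin{theorem}[Existence of strictly DSS solutions]\label{th1}
For every nonempty open interval $I\subset(0,\pi)$ there is $\la_*>1$ such that the following holds for each $\la\in(1,\la_*]$. There exist a smooth axisymmetric force $f$, homogeneous of degree $-3$ and supported in $K_I$, and a smooth axisymmetric solution $u$ of \eqref{SNS} such that
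\[
u^{(\varrho)}=u\quad\text{if and only if}\quad \varrho\in\la^{\mathbb Z}.
\]
\end{theorem}

Taking roots of $\la$, we obtain strictly DSS solutions with any prescribed factor $\la>1$. The theorem has two further consequences.

\begin{itemize}
\item[(a)] The fields $u^{(\varrho)}$, $1\le\varrho<\la$, are distinct solutions with the same force, and each of them is a blow-up limit of $u$ at the origin. So an isolated singularity of size $1/|x|$ need not have a unique tangent flow.
\item[(b)] Cutting off the potentials in \eqref{uw} near the origin gives a smooth flow on $\R^3$ with finite Dirichlet integral and $|u|\le C/|x|$. Its force is smooth, and homogeneous for $|x|\ge1$, but $\varrho u(\varrho x)$ has no limit as $\varrho\to\infty$.
\end{itemize}

Theorem \ref{th1} falls short of the question in \cite{Sve,Tsai}, which concerns $f=0$. Our force has thin support but is large, and we do not know how to remove it. The theorem does show that the conjecture cannot be proved by an argument which uses only scale invariance of the equation and tolerates a homogeneous force.

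For $f=0$ we have the following constraints, with no restriction on size or on $\la$. We normalize $p$ so that $p(x)=\la^2p(\la x)$, and write $H=\frac12|u|^2+p$ and $\omega=(\curl u)\cdot e_\theta$.

\begin{theorem}[Unforced axisymmetric DSS solutions]\label{th2}
Let $u\not\equiv0$ be an axisymmetric $\la$-DSS solution of \eqref{SNS} with $f=0$.

(i) $u$ has no swirl, and $H$ and $\omega$ have no common zero in $\R^3\setminus\{0\}$. In particular $H$ has a strict sign on each half of the axis.

(ii) If $u$ is symmetric under the reflection $z\mapsto-z$, then $H>0$ everywhere on the plane $z=0$.
\end{theorem}

The solutions of Theorem \ref{th1} are Taylor vortices stacked along a cone. They bifurcate from an SS swirling flow whose circulation drops slightly across the cone $\ph=\ph_0$. The centrifugal mechanism, and its treatment by bifurcation theory, are classical \cite{Velte}. Letting the force sustain a chosen unstable background is the idea used by Albritton, Bru\'e and Colombo \cite{ABC} for the forward problem.

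In a cone the problem has no reflection symmetry in the variable $\log R$. The neutrality condition is therefore complex, and we meet it by adding a radial stream as a second parameter. At high frequency the linearized problem becomes a rank one problem which can be solved explicitly. Theorem \ref{th2} uses the first order system relating $H$ and $\omega$, familiar in the plane from Amick's work \cite{Amick}, and the argument principle for generalized analytic functions \cite{Vekua}.

In \S2 we reduce Theorem \ref{th1} to an equation on a compact manifold. In \S3 we study its linearization, and in \S4 we solve it. Theorem \ref{th2} is proved in \S5.

{\it Notation}. We put $s=\log R$. An axisymmetric scalar function is regarded as a function of $(y,z)\in\R^4\times\R$ with $r=|y|$. Thus $\De_5=\pd_r^2+\frac3r\pd_r+\pd_z^2$ is the Laplacian of $\R^5$. The Laplacian of $S^4$ is $\De_S$.

\section{Reduction}

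A pair $w=(\chi,A)$ of smooth $SO(4)$-invariant functions on $\R^5\setminus\{0\}$ defines a smooth axisymmetric divergence-free field
\begin{equation}\label{uw}
u[w]=-r\chi_z\,e_r+rA\,e_\theta+(2\chi+r\chi_r)\,e_z
\end{equation}
on $\R^3\setminus\{0\}$. The field determines $w$. Its stream function is $r^2\chi$, and $\omega=-r\De_5\chi$. Denote the meridional transport operator by
\[
b[\chi]\cdot\nb=-\chi_z\,y\cdot\nb_y+(2\chi+y\cdot\nb_y\chi)\pd_z .
\]
For $N=-\De u+(u\cdot\nb)u$, the usual axisymmetric formulas read $(\curl N)\cdot e_\theta=rE_1$ and $N\cdot e_\theta=rE_2$, where
\begin{equation}\label{E}
\begin{split}
E_1(w)&=\De_5^2\chi-b[\chi]\cdot\nb\De_5\chi-\pd_z(A^2),\\
E_2(w)&=-\De_5A+b[\chi]\cdot\nb A-2\chi_zA .
\end{split}
\end{equation}

\begin{lemma}\label{force}
If $E_1(w)$ and $E_2(w)$ are homogeneous of degrees $-5$ and $-4$, then $u[w]$ solves \eqref{SNS} with the smooth force
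\[
f=rE_2\,e_\theta-\tfrac12E_1\,(zx-R^2e_z),
\]
which is homogeneous of degree $-3$.
\end{lemma}

\begin{proof}
We have $zx-R^2e_z=rR\,e_\ph$, so the meridional part of $f$ is $f^\ph e_\ph$ with $f^\ph=-\frac12rRE_1$. By homogeneity,
\[
(\curl f)\cdot e_\theta=R^{-1}\pd_R(Rf^\ph)=-2f^\ph/R=rE_1 .
\]
Hence $N-f$ is axisymmetric, has no swirl, and is curl-free. It is a gradient because $\R^3\setminus\{0\}$ is simply connected.
\end{proof}

Put $a=2\pi/\log\la$ and $M=(\R/(\log\la)\mathbb Z)\times S^4$. We use the following spaces of real $SO(4)$-invariant functions:
\begin{align*}
\mathcal X&=\{(R^{-1}X,\,R^{-2}Y):\ X\in H^7(M),\ Y\in H^5(M)\},\\
\mathcal Y&=\{(R^{-5}F_1,\,R^{-4}F_2):\ F_1,F_2\in H^3(M)\}.
\end{align*}
Write $E(w)=\mathcal Sw+\mathcal Q(w,w)$, where $\mathcal Sw=(\De_5^2\chi,-\De_5A)$ and $\mathcal Q$ is symmetric and bilinear. Since $\dim M=5$, the map $\mathcal Q$ is bounded from $\mathcal X\times\mathcal X$ to $\mathcal Y$, with one derivative to spare.

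Let $\bar w$ be the homogeneous pair obtained by averaging $X$ and $Y$ in $s$, and let $\tilde w=w-\bar w$. Fix $\beta\in C_c^\infty(I)$ with $\int_{S^4}\beta=1$, and set
\[
\mathcal S_*w=\mathcal Sw+\Big(R^{-5}\beta\int_{S^4}\bar X,\ 0\Big).
\]

\begin{lemma}\label{iso}
$\mathcal S_*:\mathcal X\to\mathcal Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Each component of $\mathcal S_*$ differs by a compact operator from a power of $1-\De_M$, so the index is zero. To prove injectivity, expand in Fourier series in $s$. For a function $\Psi$ on $S^4$,
\begin{equation}\label{L}
-\De_5(R^\nu\Psi)=R^{\nu-2}\big(-\De_S-\nu(\nu+3)\big)\Psi .
\end{equation}
For $\nu=-j+i\alpha$ with $j=1,2,3$ we have $\Re(-\nu(\nu+3))\ge\alpha^2$. So the modes with $\alpha\ne0$ of an element of the kernel vanish. The remaining equations are
\[
(2-\De_S)\bar Y=0,\qquad \De_S(\De_S-2)\bar X+\beta\int_{S^4}\bar X=0 .
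\]
The first gives $\bar Y=0$. Integrating the second gives $\int\bar X=0$, and then $\bar X=0$.
\end{proof}

Let $W\in\mathcal X$ be smooth, homogeneous, and supported in $K_I$. Suppose that $w\in\mathcal X$ solves
\begin{equation}\label{main}
\mathcal S_*w+2\mathcal Q(W,\tilde w)+\mathcal Q(w,w)=0 .
\end{equation}
Then $w$ is smooth by elliptic bootstrapping, and
\begin{equation}\label{resid}
E(W+w)=E(W)+2\mathcal Q(W,\bar w)-\Big(R^{-5}\beta\int_{S^4}\bar X,\ 0\Big).
\end{equation}
The right side is homogeneous and supported in $K_I$. By Lemma \ref{force}, $u[W+w]$ is a $\la$-DSS solution with a force of the required kind. It remains to choose $W$ so that \eqref{main} has a solution whose first Fourier coefficient is not zero.

\section{The linearized problem}

After shrinking $I$, and reflecting in $z$ if necessary, we may assume $\bar I\subset(0,\pi/2)$. Fix $\ph_0\in I$ and real functions $k,\kappa\in C_c^\infty(I)$ with
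\[
k=1\text{ near }\ph_0,\qquad \kappa(\ph_0)=0,\qquad \kappa'(\ph_0)=\sin\ph_0 .
\]
Fix a smooth nonincreasing function $\vartheta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. For large $a$ put
\[
\delta=a^{-1/2},\qquad m(\ph)=k(\ph)\,\vartheta\big(a^2(\ph-\ph_0)\big).
\]
Then $m'=-\eta+O(1)$ uniformly, where $\eta\ge0$ is smooth, is supported in $|\ph-\ph_0|\le a^{-2}$, and has $\int\eta\,d\ph=1$.

The background $W=(\chi_0,A_0)$ depends on two real parameters $\tau>0$ and $c$:
\begin{equation}\label{W}
r^2\chi_0=c\,a\,R\,\kappa(\ph),\qquad r^2A_0=g\,(k+\delta m),\qquad 2g^2\delta=\tau a^3 .
\end{equation}
Its meridional velocity is $caR^{-1}(v^Re_R+v^\ph e_\ph)$ with $v^R=\kappa'/\sin\ph$ and $v^\ph=-\kappa/\sin\ph$. Thus $v^R(\ph_0)=1$ and $v^\ph(\ph_0)=0$.

Define
\begin{equation}\label{G}
G(c)=\frac{\cos\ph_0}{2\pi\sin^3\ph_0}\int_\R\frac{dt}{(1+t^2)(1+t^2+ic)^2},\qquad G_0=G(0)>0 .
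\end{equation}
We have $|G(c)|\le G_0$, and $c\,\Im G(c)<0$ for $c\ne0$. The parameters will range over the rectangle
\[
\mathcal R=\{(\tau,c):\ \tfrac12\le\tau G_0\le2,\ |c|\le c_0\}.
\]
Here $c_0>0$ is small and independent of $a$. We require $|G_0/G(c)-1|\le\frac14$ for $|c|\le c_0$, and one more smallness condition below. In this section $C$ is independent of $a$, and $o(1)$ refers to $a\to\infty$. Both are uniform on $\mathcal R$.

Consider the $n$-th Fourier mode, $n\ge1$. Put $\alpha=na$ and $h=1/\alpha$, and write
\[
\chi=R^{-1+i\alpha}X(\ph),\qquad A=R^{-2+i\alpha}Y(\ph).
\]
We use the norms
\[
\|X\|_j=h^{-1/2}\,\|(1-h^2\De_S)^{j/2}X\|_{L^2(S^4)} .
\]
In the variable $\xi=(\ph-\ph_0)/h$, the norm $\|\cdot\|_j$ with $j\ge0$ controls the ordinary $H^j$ norm over $I$. In particular, for $\ph\in I$,
\begin{equation}\label{sob}
|X(\ph)|\le C\|X\|_1,\qquad |X(\ph)-X(\ph_0)|\le C|\xi|^{1/2}\|X\|_1 .
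\end{equation}
By duality, $\|h\eta X\|_{-1}\le C\sup_{{\rm supp}\,\eta}|X|$.

Define operators $\mathbb A$ and $\mathbb B$ by
\begin{align*}
\mathbb AX&=h^4R^{5-i\alpha}\big(\De_5^2\chi-b[\chi_0]\cdot\nb\De_5\chi-b[\chi]\cdot\nb\De_5\chi_0\big),\\
\mathbb BY&=h^2R^{4-i\alpha}\big(-\De_5A+b[\chi_0]\cdot\nb A-2(\pd_z\chi_0)A\big).
\end{align*}
By \eqref{L} and $ca=c/(nh)$,
\begin{equation}\label{AB}
\mathbb A=P\,(1-h^2\De_S)+O(h),\qquad \mathbb B=P+O(h),
\end{equation}
where
\[
P=1-h^2\De_S+\frac cn\big(iv^R+hv^\ph\pd_\ph\big).
\]
The errors are measured from $\|\cdot\|_3$ to $\|\cdot\|_{-1}$ for $\mathbb A$, and from $\|\cdot\|_1$ to $\|\cdot\|_{-1}$ for $\mathbb B$. If $c_0$ is small and $a$ is large, a Neumann series shows that both operators are invertible between these norms, uniformly in $n$.

Two more terms occur in $2\mathcal Q(W,w)$. In the first equation there is $-2\pd_z(A_0A)$. In the second there is
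\[
b[\chi]\cdot\nb A_0-2\chi_zA_0=r^{-2}\,b[\chi]\cdot\nb(r^2A_0)=-(1+i\alpha)R^{-4+i\alpha}\,\frac{g(k'+\delta m')X}{\sin\ph}.
\]
Since $\pd_z(R^\nu\Psi)=R^{\nu-1}(\nu\cos\ph\,\Psi-\sin\ph\,\Psi')$, the $n$-th mode of the equation $\mathcal S_*w+2\mathcal Q(W,\tilde w)=0$ is
\begin{equation}\label{sys}
\mathbb AX=2h^3g\,\mathbb EY,\qquad \mathbb BY=g\delta\,\mathbb DX,
\end{equation}
where
\begin{align*}
\mathbb EY&=\big((i-4h)\cos\ph-h\sin\ph\,\pd_\ph\big)\frac{(k+\delta m)Y}{\sin^2\ph},\\
\mathbb DX&=(i+h)\,h\,\Big(m'+\frac{k'}\delta\Big)\frac X{\sin\ph}.
\end{align*}
Eliminating $Y$ and using \eqref{W}, we get
\begin{equation}\label{T}
X=\frac\tau{n^3}\,T_nX,\qquad T_n=\mathbb A^{-1}\mathbb E\,\mathbb B^{-1}\mathbb D .
\end{equation}
Put
\[
e_n=\frac{ih\eta}{\sin\ph_0},\qquad Z_n=-\mathbb A^{-1}\mathbb E\,\mathbb B^{-1}e_n .
\]

\begin{lemma}[Rank one limit]\label{rank}
For all $n\ge1$ we have $\|T_nX\|_3\le C\|X\|_3$ and $\|Z_n\|_3\le C$, with $C$ independent of $n$. For each fixed $n$,
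\begin{equation}\label{lim}
\|T_nX-X(\ph_0)Z_n\|_3\le o(1)\|X\|_3,\qquad Z_n(\ph_0)=G(c/n)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $k+\delta m$ is uniformly bounded and supported in $I$. Hence $\|\mathbb EY\|_{-1}\le C\|Y\|_0$. Next,
\[
h(m'+k'/\delta)=-h\eta+O(a^{-1/2})
\]
uniformly. By \eqref{sob}, $\|\mathbb DX\|_{-1}\le C\|X\|_1$ and $\|e_n\|_{-1}\le C$. This gives the uniform bounds.

Now fix $n$. On the support of $\eta$ we have $|\xi|\le n/a$. So \eqref{sob} gives
\[
\|\mathbb DX+X(\ph_0)e_n\|_{-1}\le o(1)\|X\|_1,
\]
which is the first part of \eqref{lim}.

For the second part, take any sequence $a\to\infty$ along which $c$ converges. We denote the limit again by $c$. Let $Y_n=-\mathbb B^{-1}e_n$. As functions of $\xi$, a subsequence of $(Y_n,Z_n)$ converges weakly in $H^1_{loc}\times H^3_{loc}$ to a pair $(Y_\infty,Z_\infty)\in H^1(\R)\times H^3(\R)$. In the variable $\xi$, the function $h\eta$ tends to the Dirac mass $\delta_0$. Also $k+\delta m\to1$, $v^R\to1$ and $v^\ph\to0$ locally uniformly. By \eqref{AB},
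\begin{align*}
(1-\pd_\xi^2+ic/n)Y_\infty&=-\frac{i\,\delta_0}{\sin\ph_0},\\
(1-\pd_\xi^2+ic/n)(1-\pd_\xi^2)Z_\infty&=\frac{i\cos\ph_0-\sin\ph_0\,\pd_\xi}{\sin^2\ph_0}\,Y_\infty .
\end{align*}
The Fourier transform gives
\[
Z_\infty(0)=\frac1{2\pi\sin^3\ph_0}\int_\R\frac{\cos\ph_0-t\sin\ph_0}{(1+t^2)(1+t^2+ic/n)^2}\,dt=G(c/n).
\]
Weak convergence in $H^3_{loc}$ implies $Z_n(\ph_0)\to Z_\infty(0)$. Since the sequence was arbitrary, the convergence is uniform in $c$.
\end{proof}

We now border the linearized operator by one complex unknown and one complex equation. For $w=(R^{-1}X,R^{-2}Y)\in\mathcal X$, let $\ell(w)\in\C$ be the value at $\ph_0$ of the coefficient of $e^{ias}$ in the Fourier series of $X$. For $\zeta\in\C$ let
\[
j(\zeta)=\Big(0,\ 2\Re\big(\zeta\,g\delta a^2\,e_1\,R^{-4+ia}\big)\Big)\in\mathcal Y .
\]
Define the real linear operator $\mathcal M_{\tau,c}:\mathcal X\times\C\to\mathcal Y\times\C$ by
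\[
\mathcal M_{\tau,c}(w,\zeta)=\big(\mathcal S_*w+2\mathcal Q(W,\tilde w)-j(\zeta),\ \ell(w)\big).
\]

\begin{lemma}\label{border}
If $a$ is large, then $\mathcal M_{\tau,c}$ is invertible for every $(\tau,c)\in\mathcal R$. The $\C$-component $\zeta_*(\tau,c)$ of $\mathcal M_{\tau,c}^{-1}(0,1)$ satisfies
\begin{equation}\label{zeta}
\zeta_*(\tau,c)=1-\frac1{\tau G(c)}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\mathcal M_{\tau,c}$ is a compact perturbation of $(w,\zeta)\mapsto(\mathcal S_*w,\zeta)$. By Lemma \ref{iso} it has index zero.

Suppose $\mathcal M_{\tau,c}(w,\zeta)=(0,\sigma)$. Because $W$ is homogeneous, the Fourier modes decouple. The mean of $w$ vanishes by Lemma \ref{iso}, and the negative modes are conjugates of the positive ones.

A mode $n\ge2$ satisfies \eqref{T}. By the uniform bound in Lemma \ref{rank}, there is $n_0$, independent of $a$, such that $X=0$ for $n>n_0$. For $2\le n\le n_0$, \eqref{lim} first gives $\|X\|_3\le C|X(\ph_0)|$. Evaluating \eqref{T} at $\ph_0$ then gives
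\[
|X(\ph_0)|\le\Big(\frac{\tau G_0}{n^3}+o(1)\Big)|X(\ph_0)|\le\Big(\frac14+o(1)\Big)|X(\ph_0)| .
\]
So $X=0$ for every $n\ge2$, and $Y=0$ by \eqref{sys}.

For $n=1$ the second equation of \eqref{sys} becomes $\mathbb BY=g\delta(\mathbb DX+\zeta e_1)$, and we have $X(\ph_0)=\sigma$. Therefore $X=\tau T_1X-\tau\zeta Z_1$, and \eqref{lim} gives
\[
\|X-\tau(\sigma-\zeta)Z_1\|_3\le o(1)\|X\|_3 .
\]
Hence $\|X\|_3\le C(|\sigma|+|\zeta|)$, and evaluation at $\ph_0$ yields
\[
\big|\sigma-\tau G(c)(\sigma-\zeta)\big|\le o(1)\,(|\sigma|+|\zeta|).
\]
On $\mathcal R$ the quantity $|\tau G(c)|$ is bounded below. If $\sigma=0$, it follows that $\zeta=0$, then $X=0$, and then $Y=0$. So $\mathcal M_{\tau,c}$ is injective, hence invertible. Taking $\sigma=1$ gives \eqref{zeta}.
\end{proof}

\section{Existence of strictly DSS solutions}

In this section we prove Theorem \ref{th1}.

The function $1-1/(\tau G(c))$ has the following signs on $\pd\mathcal R$. Its real part is at most $-\frac12$ when $\tau G_0=\frac12$, and at least $\frac38$ when $\tau G_0=2$. Its imaginary part is positive when $c=-c_0$ and negative when $c=c_0$. By \eqref{zeta}, the function $\zeta_*$ has the same strict signs once $a\ge a_*$, for some $a_*=a_*(I)$. Put $\la_*=e^{2\pi/a_*}$.

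Fix $\la\in(1,\la_*]$. From now on constants may depend on $\la$. The operators $\mathcal M_{\tau,c}$ depend continuously on $(\tau,c)$, so their inverses are uniformly bounded on $\mathcal R$. For small $\sigma>0$, the contraction mapping principle gives a small solution of
\begin{equation}\label{nl}
\mathcal M_{\tau,c}(w,\zeta)=\big(-\mathcal Q(w,w),\ \sigma\big).
\end{equation}
It is continuous in $(\tau,c)\in\mathcal R$, and uniformly on $\mathcal R$ it satisfies
\[
(w,\zeta)=\sigma\,\mathcal M_{\tau,c}^{-1}(0,1)+O(\sigma^2).
\]
Thus $\zeta/\sigma=\zeta_*+O(\sigma)$ has the same strict signs on $\pd\mathcal R$ when $\sigma$ is small. By the Poincar\'e-Miranda theorem, $\zeta=0$ at some point of $\mathcal R$.

At that point \eqref{nl} says that $w$ solves \eqref{main} and that $\ell(w)=\sigma$. By \eqref{resid} and Lemma \ref{force}, $u=u[W+w]$ is a smooth $\la$-DSS solution of \eqref{SNS}, and its force is homogeneous of degree $-3$ and supported in $K_I$.

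Finally, suppose $u^{(\varrho)}=u$. Since $u$ determines its potentials and $W$ is homogeneous, $X$ is invariant under the shift $s\mapsto s+\log\varrho$. This shift multiplies $\ell(w)=\sigma\neq0$ by $e^{ia\log\varrho}$. Hence $\varrho\in\la^{\mathbb Z}$. \hfill$\square$

\section{Unforced axisymmetric solutions}

In this section we prove Theorem \ref{th2}.

(i) The circulation $\Gamma=r\,u\cdot e_\theta$ satisfies
\[
u\cdot\nb\Gamma=\De\Gamma-\frac2r\pd_r\Gamma
\]
in $\{r>0\}$. It vanishes on the axis and satisfies $\Gamma(\la x)=\Gamma(x)$. If it were not zero, it would attain a nonzero extremum off the axis, contrary to the strong maximum principle. So $u$ has no swirl.

Write \eqref{SNS} as $\nb H=u\times\curl u-\curl\curl u$. In components,
\begin{equation}\label{CR}
H_r=\omega_z-u^z\omega,\qquad H_z=-\omega_r-\frac\omega r+u^r\omega .
\end{equation}
Restrict the solution to a full plane through the axis, so that $r\in\R$, $H$ is even in $r$, and $\omega$ is odd. Stationary solutions are real analytic. Hence $F=H-i\omega$ is a real analytic function of $z+ir\in\C\setminus\{0\}$.

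This function is not identically zero. Otherwise $u$ would be harmonic with $|u|\le C/|x|$. Then $u=u_*/|x|$ for a constant vector $u_*$, and $\div u=0$ would force $u_*=0$.

We claim that every zero of $F$ is isolated and has positive index. Let $F_l=H_l-i\omega_l$ be the leading homogeneous Taylor polynomial of $F$ at a zero, with degree $l\ge1$.

If the zero is off the axis, the terms of degree $l-1$ in \eqref{CR} are the Cauchy-Riemann equations. So $F_l$ is a nonzero holomorphic monomial, and the index is $l$.

If the zero is on the axis, those terms give
\[
\pd_rH_l=\pd_z\omega_l,\qquad \pd_zH_l=-\pd_r\omega_l-\omega_l/r .
\]
So $H_l$ is an axisymmetric harmonic polynomial in $\R^3$, and it determines $\omega_l$. In polar coordinates $(\rho,\phi)$ centered at the zero,
\[
F_l=C_0\,\rho^l\Big(P_l(\cos\phi)+\frac{i}{l+1}\sin\phi\,P_l'(\cos\phi)\Big),\qquad C_0\in\R\setminus\{0\},
\]
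where $P_l$ is the Legendre polynomial. The zeros of $P_l$ are simple and lie in $(-1,1)$, so the bracket never vanishes. It crosses the imaginary axis $2l$ times as $\phi$ runs over $[0,2\pi)$. Every crossing is counterclockwise, because $\frac d{d\phi}P_l(\cos\phi)=-\sin\phi\,P_l'(\cos\phi)$. The index is again $l$, and the claim follows.

Choose $R_0$ so that $F$ has no zero on the circle $R=R_0$. Since $F(\la\,\cdot)=\la^{-2}F$, its winding numbers on the circles $R=R_0$ and $R=\la R_0$ are equal. The indices of the zeros between the two circles therefore add up to zero. By the claim there are no zeros in this annulus, and by scaling there are none at all. On the axis $\omega=0$, so $H\ne0$ there.

(ii) By symmetry, $u^z=\omega=0$ on the plane $z=0$. By (i), $H$ has a strict sign on this plane. The vector field
\[
V=u^zu+p\,e_z-\nb u^z
\]
is divergence-free and satisfies $V(x)=\la^2V(\la x)$. So its fluxes through the upper hemispheres of radii $1$ and $\la$ are equal, and its flux through the flat annulus between them is zero. On the plane, $r\,\pd_zu^z=-\pd_r(ru^r)$, and $ru^r$ takes the same value at $r=1$ and $r=\la$. We obtain
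\[
\int_1^\la p(r,0)\,r\,dr=0,\qquad\text{and hence}\qquad \int_1^\la H(r,0)\,r\,dr=\frac12\int_1^\la|u(r,0)|^2\,r\,dr\ge0 .
\]
So the sign of $H$ on the plane is positive. \hfill$\square$

\end{document}
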